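\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\proof}{\noindent{\it Proof.~}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\Large\bf A short proof of well-posedness for}
\smallskip
\centerline{\Large\bf a distribution-function-valued SPDE}

\bigskip\bigskip

{\narrower\narrower
\noindent{\bf Abstract.} Wang, Yang and Zhou proved that a stochastic heat
equation with a locally $1/2$-H\"older noise coefficient has a pathwise unique
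strong solution in the space of distribution functions. We give a short,
self-contained proof of their theorem. It rests on one inequality for the
linear equation, obtained from Jensen's inequality and the one-dimensional
It\^o formula. This inequality shows that the Euler approximations form a
Cauchy sequence, and it also gives positivity, monotonicity, comparison and
uniqueness. No compactness argument, martingale representation or weighted
function space is needed.
\par}

\section{Introduction}

Konno and Shiga \cite{KS88} and Reimers \cite{R89} showed that super-Brownian
motion on the line has a density governed by the stochastic partial
differential equation (SPDE)
\begin{equation}\label{density}
\partial_tX_t(x)=\tfrac12\Delta X_t(x)+\sqrt{X_t(x)}\,\dot W_t(x),
\end{equation}
where $\dot W$ is a space-time white noise. The square root is too rough for
the known pathwise theory. For signed solutions, pathwise uniqueness holds when
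the coefficient is H\"older continuous of order greater than $3/4$ (Mytnik and
Perkins \cite{MP11}) or equal to $3/4$ (Li, Xiong and Yang \cite{LXY26}), and it
can fail below that order (Mueller, Mytnik and Perkins \cite{MMP14}). A recent
preprint of Li and Sun \cite{LS26} shows that for \eqref{density} it fails even
among nonnegative solutions.

The distribution function of the process behaves better. Inspired by Dawson and
Li \cite{DL12}, Xiong \cite{X13} found an SPDE for it and proved strong existence
and uniqueness. The approach was extended to interacting models by Mytnik and
Xiong \cite{MX15}, Xiong and Yang \cite{XY16}, and Wang, Yang and Zhou
\cite{WYZ}. This note concerns the main theorem of the last paper.

Write $D(\R)$ for the distribution functions of finite measures on $\R$, with
the topology of weak convergence, and $D_c(\R)$ for the continuous ones. Let
$\pi$ be a $\sigma$-finite measure on a Polish space $E$, let $W$ be a Gaussian
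white noise with intensity $ds\,\pi(du)$, and let $G$ be a Borel function on
$E\times\R_+$. The equation is
\begin{equation}\label{spde}
Y_t(x)=Y_0(x)+\frac12\int_0^t\Delta Y_s(x)\,ds+\int_0^t\int_EG(u,Y_s(x))\,W(ds,du).
\end{equation}
Put $H=L^2(E,\pi)$, with norm $\|\cdot\|$. We abbreviate $G(\cdot,a)$ to $G(a)$
and $\int_0^t\int_E\psi_s(u)W(ds,du)$ to $\int_0^t\psi_s\,dW_s$. The hypothesis is
that for each $k\ge1$ there is a constant $C_k$ with
\begin{equation}\label{cond}
G(0)=0\ \text{ in }H,\qquad \|G(a)-G(b)\|^2\le C_k|a-b|,\quad a,b\in[0,k].
\end{equation}
The remaining assumption of \cite{WYZ}, that $\|G\|$ is locally bounded, follows
from \eqref{cond}. For instance, $G(u,a)=1_{\{u\le a\}}\sqrt{\sigma(u)}$ on
$E=\R_+$, with $\pi$ Lebesgue measure and $\sigma\ge0$ locally bounded, gives the
interacting super-Brownian motion of \cite{WYZ}.

A \textit{solution} of \eqref{spde} is a progressively measurable
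$D(\R)$-valued process $Y$ such that $\sup_{t\le T}Y_t(\infty)<\infty$ a.s.\ for
every $T$, and such that for every $t\ge0$ and every Schwartz function $f$,
\begin{equation}\label{weak}
\ip{Y_t}{f}=\ip{Y_0}{f}+\frac12\int_0^t\ip{Y_s}{f''}\,ds
+\int_0^t\ip{G(Y_s)}{f}\,dW_s\qquad\text{a.s.}
\end{equation}
The measurability and the bound are automatic for a continuous adapted process.
In \cite{WYZ} the test functions are all integrable $f\in C^2(\R)$ for which
$f,f',f''$ vanish at infinity. This gives the same solutions. Indeed, for such
$f$ we have $\ip{Y_s}{f''}=-\int f'\,dY_s$ (as an improper integral if necessary).
Choose $f_n\in C_c^\infty(\R)$ with $f_n\to f$ in $L^1$ and $f_n'\to f'$ uniformly;
then each term of \eqref{weak} converges in probability.

\textit{The main result}, Theorem \ref{main} below, is \cite[Theorem 2.3]{WYZ}:
under \eqref{cond}, for every initial value in $D(\R)$, equation \eqref{spde} has
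a pathwise unique strong solution, which is continuous in time and
$D_c(\R)$-valued at all positive times.

The proof in \cite{WYZ} starts from \cite[Theorem 1.2]{X13}. There a weak
solution is built from an iteration scheme, moment bounds in a weighted space,
tightness and a martingale representation, and pathwise uniqueness then makes it
strong. To this \cite{WYZ} adds a comparison theorem, proved along the lines of
\cite{MX15,XY16} by mollifying in space and integrating by parts against an
exponential weight, and further weighted estimates for the limits at $\pm\infty$.

\textit{Our proof} uses none of these results. Its core is Lemma \ref{key}, which
bounds the positive part of a solution of the linear equation pointwise in space.
On a short time step we split the evolution into heat flow and a real-valued
martingale. The heat flow is handled by Jensen's inequality and the martingale by
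It\^o's formula, so the solution is never differentiated. The lemma tolerates a
small error in the equation. It therefore applies to Euler approximations, and
produces the solution directly on the given probability space.

Several ideas are borrowed. The convex function in Lemma \ref{key} is a variant
of those of Yamada and Watanabe \cite{YW71}. For ordinary stochastic equations,
Yamada \cite{Y78} used such functions to construct solutions from Euler
approximations, and Gy\"ongy and R\'asonyi \cite{GR11} obtained the logarithmic
rate that reappears here. Errors are also summed over short time steps in
\cite{LXY26}, where each step relies on a positivity theorem for an auxiliary
linear SPDE. From \cite{WYZ} we keep the comparison of a solution with its
translates and the localization by total mass.

Section 2 treats the linear equation. Section 3 deduces the comparison theorem
and the main result.

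\medskip
{\bf Notations:} We fix a space $(\Omega,\mathscr F,(\mathscr F_t),\bP)$ satisfying
the usual conditions, on which $W$ is an $(\mathscr F_t)$-white noise. A
\textit{field} is a function of $(t,\omega,x)$ that is measurable for the product
of the progressive $\sigma$-field and the Borel $\sigma$-field of $\R$. Let
$p_t(x)=(2\pi t)^{-1/2}e^{-x^2/2t}$, and let $P_t\psi=p_t*\psi$, $P_0\psi=\psi$ and
$\ip{\psi}{f}=\int\psi(x)f(x)\,dx$ for real or $H$-valued $\psi$. The letter $C$
stands for constants that depend only on the bound $K$ and the time horizon $T$
in force.

Besides basic stochastic calculus we use two standard facts. The first is the
stochastic Fubini theorem, only for a bounded integrand and a finite measure
\cite[Theorem 2.6]{W86}. The second is Kolmogorov's criterion in the following
form (\cite[Theorem I.2.1]{RY99} and its proof). If
$\bE|X_\theta-X_{\theta'}|^{12}\le A|\theta-\theta'|^3$ on a compact box in $\R$ or
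$\R^2$, then $X$ has a continuous modification. In the one-dimensional case, the
mean of its $1/8$-H\"older seminorm is bounded in terms of $A$ and the box alone.

\section{The linear equation}

Throughout this section $\xi(x)$ is a real
$\mathscr F_0\otimes\mathscr B(\R)$-measurable function and $g$ is an $H$-valued
field, with $|\xi|\le K$ and $\|g\|\le K$ for a constant $K$. Define
$Z=S(\xi,g)$ by
\[
Z_t(x)=P_t\xi(x)+V_t(x),\qquad V_t(x)=\int_0^tP_{t-r}g_r(x)\,dW_r .
\]
Then $\bE Z_t(x)^2\le K^2(1+t)$.

\begin{lemma}\label{reg}
The process $V$ has a modification that is continuous on $[0,\infty)\times\R$, and
we always use it. For $0\le s\le t\le T$ with $t>0$, and $x,y\in\R$,
\begin{equation}\label{incr}
\bE|Z_t(x)-Z_s(y)|\le Ct^{-1/4}\big(\sqrt{t-s}+|x-y|\big)^{1/2}.
\end{equation}
Moreover, the $1/8$-H\"older seminorm $L(x)$ of $t\mapsto V_t(x)$ on $[0,T]$
satisfies $\sup_x\bE L(x)\le C$.
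\end{lemma}

\proof
Put $d=\sqrt{t-s}+|x-y|$. We have $\int|p_t'|\le t^{-1/2}$. For $s>0$ the inequality
$p_t\ge\sqrt{s/t}\,p_s$ gives
\[
\int|p_t-p_s|=2\int(p_s-p_t)^+\le2\big(1-\sqrt{s/t}\big)\le2\sqrt{(t-s)/t}.
\]
So if $\psi$ is real or $H$-valued and bounded by $K$, the norm of
$P_t\psi(x)-P_s\psi(y)$ is at most $2Kd/\sqrt t$; for $s=0$ this is trivial. It is
also at most $2K$. Hence
\begin{equation}\label{heat}
\|P_t\psi(x)-P_s\psi(y)\|^2\le4K^2d/\sqrt t .
\end{equation}
It follows that $V_t(x)-V_s(y)$ is a stochastic integral with quadratic variation
at most
\[
\int_0^s\frac{4K^2d}{\sqrt{t-r}}\,dr+K^2(t-s)\le9K^2d\sqrt t .
\]
By the Burkholder--Davis--Gundy inequality, $\bE|V_t(x)-V_s(y)|^{12}\le Cd^6$.
Together with \eqref{heat} for $\psi=\xi$, this gives \eqref{incr}. The other two
assertions follow from Kolmogorov's criterion.
\qed

In particular $Z$ is a field, and it is continuous on $(0,\infty)\times\R$. By the
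stochastic Fubini theorem, for $s\le t$,
\begin{equation}\label{mart}
P_{t-s}Z_s(x)=P_t\xi(x)+\int_0^sP_{t-r}g_r(x)\,dW_r=\bE[Z_t(x)\,|\,\mathscr F_s]
\qquad\text{a.s.}
\end{equation}
The next lemma is the usual equivalence of mild and weak solutions, in the local
form that we need.

\begin{lemma}\label{equiv}
{\rm(i)} For each $t\ge0$ and each Schwartz function $f$,
\begin{equation}\label{linweak}
\ip{Z_t}{f}=\ip{\xi}{f}+\frac12\int_0^t\ip{Z_s}{f''}\,ds+\int_0^t\ip{g_s}{f}\,dW_s
\qquad\text{a.s.}
\end{equation}
{\rm(ii)} Let $\tau$ be a stopping time, and let $U$ be a real field that is
right-continuous in $x$ and a.s.\ bounded on each $[0,T]\times\R$. Suppose that for
each $t$ and $f$, \eqref{linweak} holds with $U$ in place of $Z$ a.s.\ on
$\{t<\tau\}$. Then $U_t=Z_t$ a.s.\ on $\{t<\tau\}$ for each $t>0$.
\end{lemma}

\proof
(i) The stochastic Fubini theorem gives
$\ip{Z_t}{f}=\ip{\xi}{P_tf}+\int_0^t\ip{g_s}{P_{t-s}f}\,dW_s$. Apply this to $(r,f'')$
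in place of $(t,f)$ and integrate over $r\in[0,t]$. Since
$\frac12\int_0^vP_rf''\,dr=P_vf-f$, we get
\[
\frac12\int_0^t\ip{Z_r}{f''}\,dr=\ip{\xi}{P_tf-f}+\int_0^t\ip{g_s}{P_{t-s}f-f}\,dW_s .
\]
Subtracting the two identities gives \eqref{linweak}.

(ii) By (i), $w=U-Z$ satisfies $\ip{w_r}{\psi}=\frac12\int_0^r\ip{w_s}{\psi''}\,ds$
a.s.\ on $\{r<\tau\}$ for every Schwartz function $\psi$. Take $\psi=P_{t-r}f''$ and
integrate over $r\in[0,t]$. By Fubini's theorem, a.s.\ on $\{t<\tau\}$,
\[
\int_0^t\ip{w_r}{P_{t-r}f''}\,dr=\int_0^t\ip{w_s}{P_{t-s}f''-f''}\,ds .
\]
Thus $\ip{w_t}{f}=\frac12\int_0^t\ip{w_s}{f''}\,ds=0$ there. Letting $f$ range over a
countable dense subset of $C_c^\infty(\R)$ shows that $w_t=0$ almost everywhere, and
hence everywhere by right-continuity.
\qed

We now come to the key estimate.

\begin{lemma}\label{key}
Suppose that $\xi\le0$ and that, for some $\ep\in(0,1)$,
\begin{equation}\label{hyp}
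\bE\big(\|g_s(y)\|^2-K|Z_s(y)|\big)^+\le\ep s^{-1/4},\qquad 0<s\le T,\ y\in\R .
\end{equation}
Then $\bE[Z_t(x)^+]\le C/\log(1/\ep)$ for all $t\le T$ and $x\in\R$. In particular,
if $\xi\le0$ and $\|g_s(y)\|^2\le K|Z_s(y)|$ a.s.\ for each $s>0$ and $y\in\R$, then
a.s.\ $Z\le0$ everywhere.
\end{lemma}

\proof
{\bf Step 1.} Let $\phi(z)=\frac12\int_0^{z^+}\log(1+r^2/\ep^2)\,dr$. This function is
$C^2$ and convex, it vanishes on $(-\infty,0]$, and $\phi''(z)=z^+/(z^2+\ep^2)$. Hence
\begin{equation}\label{phi}
0\le\phi''\le1/\ep,\qquad |z|\phi''(z)\le1,\qquad
z^+\le\sqrt\ep+\frac{2\phi(z)}{\log(1/\ep)},
\end{equation}
the last because $\phi'\ge\frac12\log(1/\ep)$ on $[\sqrt\ep,\infty)$. Since
$\sqrt\ep\le1/\log(1/\ep)$, it is enough to prove $\bE\phi(Z_t(x))\le C$.

{\bf Step 2.} Fix $t\in(0,T]$ and $n\ge1$, and put $h=t/n$ and
$a_j=\sup_x\bE\phi(Z_{jh}(x))$. Then $a_0=0$. For fixed $x$ and $1\le j\le n$,
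consider the continuous martingale
\[
M_s=P_{jh}\xi(x)+\int_0^sP_{jh-r}g_r(x)\,dW_r,\qquad 0\le s\le jh .
\]
By \eqref{mart}, $M_s=P_{jh-s}Z_s(x)$ a.s.\ for each $s$. So $M_{jh}=Z_{jh}(x)$, while
Jensen's inequality gives
\[
\bE\phi(M_{(j-1)h})\le\int p_h(x-y)\,\bE\phi(Z_{(j-1)h}(y))\,dy\le a_{j-1}.
\]
Set $R_s=(\|P_{jh-s}g_s(x)\|^2-K|M_s|)^+$. By \eqref{phi},
$\phi''(M_s)\|P_{jh-s}g_s(x)\|^2\le K+R_s/\ep$. Also $\int\phi'(M)\,dM$ is a true
martingale, because $|\phi'(z)|\le|z|/\ep$ and $g$ is bounded. It\^o's formula
therefore yields
\begin{equation}\label{step}
\bE\phi(Z_{jh}(x))\le a_{j-1}+\frac12\int_{(j-1)h}^{jh}\big(K+\ep^{-1}\bE R_s\big)\,ds .
\end{equation}

{\bf Step 3.} For $(j-1)h<s<jh$ let $\nu(dy)=p_{jh-s}(x-y)\,dy$, a Gaussian law of
variance at most $h$. Then $M_s=\int Z_s\,d\nu$ and
$\|P_{jh-s}g_s(x)\|^2\le\int\|g_s\|^2d\nu$, so
\[
R_s\le\int\big(\|g_s(y)\|^2-K|Z_s(y)|\big)^+\nu(dy)
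+K\iint|Z_s(y)-Z_s(y')|\,\nu(dy)\nu(dy').
\]
By \eqref{hyp} and \eqref{incr}, $\bE R_s\le(\ep+Ch^{1/4})s^{-1/4}$. Choose $n$ so large
that $Ch^{1/4}\le\ep$. Taking the supremum over $x$ in \eqref{step} and summing over
$j$, we obtain
\[
a_n\le\frac12\int_0^T\big(K+2s^{-1/4}\big)\,ds ,
\]
as required. For the last assertion, let $\ep\to0$ and use the continuity of $Z$ on
$(0,\infty)\times\R$.
\qed

\section{Existence and strong uniqueness}

We begin with comparison. Allowing two coefficients lets the same statement serve
later for removing a truncation.

\begin{proposition}\label{comp}
Let $Y$ and $\bar Y$ be solutions of \eqref{spde}, driven by $W$, with coefficients
$G$ and $\bar G$ satisfying \eqref{cond}. Suppose that $G=\bar G$ on $[0,k]$, and let
\[
\tau=\inf\{t\ge0:Y_t(\infty)\vee\bar Y_t(\infty)\ge k\}.
\]
If $Y_0\le\bar Y_0$ on $\{\tau>0\}$, then $Y_t\le\bar Y_t$ a.s.\ on $\{t<\tau\}$ for each
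$t$. Consequently, if $G=\bar G$ and $Y_0\le\bar Y_0$, then $Y_t\le\bar Y_t$ a.s.\ for
each $t$.
\end{proposition}

\proof
As the debut of a progressive set, $\tau$ is a stopping time. The functions
\[
\xi=(Y_0-\bar Y_0)1_{\{\tau>0\}}\le0,\qquad
g_s=\big(G(Y_s)-G(\bar Y_s)\big)1_{\{s<\tau\}}
\]
are bounded. Let $Z=S(\xi,g)$. By \eqref{weak} and Lemma \ref{equiv}(ii),
$Y_t-\bar Y_t=Z_t$ a.s.\ on $\{t<\tau\}$. Hence $\|g_s(y)\|^2\le C_k|Z_s(y)|$ a.s.\ for
each $s>0$ and $y$, and Lemma \ref{key} gives $Z\le0$. The last assertion follows
because $\tau\to\infty$ a.s.\ as $k\to\infty$.
\qed

Next we construct a solution when the data are bounded.

\begin{lemma}\label{bdd}
Let $G:\R\to H$ satisfy $G(0)=0$, $\|G\|\le K$ and $\|G(a)-G(b)\|^2\le K|a-b|$ for all
$a,b\in\R$. Let $Y_0$ be an $\mathscr F_0$-measurable element of $D(\R)$ with
$Y_0\le K$. Then \eqref{spde} has a continuous solution $Y$, adapted to the augmented
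filtration of $(Y_0,W)$, such that a.s.\ $Y_t\in D_c(\R)$ for all $t>0$. Its total
mass $Y_t(\infty)$ is a continuous martingale.
\end{lemma}

\proof
{\bf Step 1.} For a real field $U$ put
\[
\Phi(U)=S(Y_0,G(U)),\qquad
\tn{U}_T=\sup_{0<t\le T,\ x\in\R}t^{1/4}\,\bE|U_t(x)| .
\]
We look for a fixed point of $\Phi$. The It\^o isometry and Jensen's inequality give
\begin{equation}\label{cont}
\tn{\Phi(U)-\Phi(U')}_T^2\le C\,\tn{U-U'}_T .
\end{equation}
Define the Euler approximations by
\[
Y^n=\Phi(U^n),\qquad U^n_s=Y^n_{\lfloor ns\rfloor/n}.
\]
This is an explicit recursion, since $\Phi(U^n)$ on $[0,(j+1)/n]$ involves $Y^n$ only
at the times $0,1/n,\dots,j/n$. By \eqref{incr}, $\tn{Y^n-U^n}_T\le Cn^{-1/4}$.

For $m\ge n$ we have $Y^n-Y^m=S(0,g)$ with $g=G(U^n)-G(U^m)$, and
\[
\|g\|^2\le K|Y^n-Y^m|+K|Y^n-U^n|+K|Y^m-U^m| .
\]
So for large $n$, Lemma \ref{key} applies to both $g$ and $-g$, with $2K$ in place of
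$K$ and $\ep=Cn^{-1/4}$. It gives
\[
\tn{Y^n-Y^m}_T\le C/\log n .
\]
Choose $n_j\uparrow\infty$ with $\tn{Y^{n_{j+1}}-Y^{n_j}}_j\le2^{-j}$. Let $U$ be the
pointwise limit of $Y^{n_j}$ where a finite limit exists, and $0$ elsewhere. Then $U$
is a field and $\tn{Y^n-U}_T\to0$ for every $T$. Hence also $\tn{U^n-U}_T\to0$, and
\eqref{cont} shows that $\tn{\Phi(U)-U}_T=0$. Thus $Y:=\Phi(U)$ satisfies
$Y=\Phi(Y)$. It obeys \eqref{weak} by Lemma \ref{equiv}(i). Like every $Y^n$, it is
adapted to the augmented filtration of $(Y_0,W)$.

{\bf Step 2.} Since $-Y=S(-Y_0,-G(Y))$ and $\|G(Y)\|^2\le K|Y|$, Lemma \ref{key} gives
$Y\ge0$. For $a>0$ let $\tilde Y_t(x)=Y_t(x+a)$. The heat semigroup commutes with
translations, so
\[
Y-\tilde Y=S\big(Y_0-\tilde Y_0,\,G(Y)-G(\tilde Y)\big),\qquad Y_0-\tilde Y_0\le0,
\]
and Lemma \ref{key} gives $Y\le\tilde Y$. Taking rational $a$ and using continuity,
we find that a.s.\ $Y_t$ is nonnegative, nondecreasing and continuous for all $t>0$.

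{\bf Step 3.} By Step 2 the limits $Y_t(\pm\infty)\in[0,\infty]$ exist. Write
$Y_t=P_tY_0+V_t$. Then for all $t$,
\[
V_t(\pm n)\to Y_t(\pm\infty)-Y_0(\pm\infty)\qquad(n\to\infty).
\]
By Lemma \ref{reg} and Fatou's lemma, $\liminf_nL(\pm n)<\infty$ a.s. Since $V_0=0$,
the two processes $Y_t(\pm\infty)$ are therefore finite and H\"older continuous on
each $[0,T]$. Letting $x\to\pm\infty$ monotonically in \eqref{mart} shows that they are
martingales. The nonnegative martingale $Y_t(-\infty)$ starts at $0$, so it vanishes
identically. Thus a.s.\ $Y_t\in D_c(\R)$ for all $t>0$.

Finally, as $t\to s\ge0$ we have $Y_t(\infty)\to Y_s(\infty)$. We also have
$Y_t(x)\to Y_s(x)$ at each continuity point $x$ of $Y_s$, because $V$ is continuous.
So $Y$ is continuous in $D(\R)$.
\qed

It remains to remove the bounds.

\begin{theorem}\label{main}
Assume \eqref{cond}, and let $Y_0\in D(\R)$ be deterministic or
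$\mathscr F_0$-measurable. Then \eqref{spde} has a solution $Y$ that is adapted to the
augmented filtration of $(Y_0,W)$, has continuous paths in $D(\R)$, and a.s.\ satisfies
$Y_t\in D_c(\R)$ for all $t>0$. Every solution with the same $Y_0$ and $W$ is a
modification of $Y$, and every continuous one is indistinguishable from $Y$.
\end{theorem}

\proof
Uniqueness follows by applying Proposition \ref{comp} in both directions.

For existence, let $Y^{(k)}$ be the solution given by Lemma \ref{bdd} for the
coefficient $G_k(a)=G(a^+\wedge k)$ and the initial value $Y_0\wedge k$. Let $\Omega_k$
be the event that $Y^{(k)}_t(\infty)<k$ for all $t\ge0$. By Doob's maximal inequality
and dominated convergence,
\[
\bP(\Omega_k^c)\le k^{-1}\bE[Y_0(\infty)\wedge k]\to0\qquad(k\to\infty).
\]
Fix $m>k$, and let $\tau$ be the first time at which $Y^{(k)}_t(\infty)$ or
$Y^{(m)}_t(\infty)$ is at least $k$. The coefficients $G_k$ and $G_m$ agree on $[0,k]$,
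and the initial values agree on $\{\tau>0\}$. By Proposition \ref{comp} and continuity,
a.s.\ $Y^{(k)}=Y^{(m)}$ on $[0,\tau)$. If $\tau<\infty$, continuity of the two masses
forces $Y^{(k)}_\tau(\infty)\ge k$; when $\tau=0$ this holds because $Y_0(\infty)\ge k$.
So a.s.\ on $\Omega_k$ we have $\tau=\infty$ and $Y^{(m)}=Y^{(k)}$.

Almost surely, then, the sequence of paths $Y^{(k)}$ is eventually constant. Its limit
$Y$ inherits the stated adaptedness and path properties. On $\Omega_k$ we have
$Y=Y^{(k)}$, $Y_0\wedge k=Y_0$ and $G(Y)=G_k(Y^{(k)})$. Stochastic integrals agree
a.s.\ on any event where their integrands agree, so \eqref{weak} holds a.s.\ on each
$\Omega_k$. Since $\bP(\Omega_k)\to1$, the process $Y$ is a solution.
\qed

\end{document}
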